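# The shape of the boson peak and the extent of its modes in a mean-field model of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonphononic vibrational density of states of glasses has a peak, which Moriel, Lerner and Bouchbinder explained using a mean-field model of anharmonic oscillators with an internal force $h$ and random couplings of strength $J$. Here, we determine this peak exactly at weak coupling, with proofs that hold at all local minima simultaneously. The peak is an inverse square-root singularity at the frequency $(3h/2)^{1/3}$, rounded by Gaussian force fluctuations. Its height scales as $h^{1/2}J^{-1/2}$, which replaces the proposed $J$-independent law $h^{1/3}$. The same fluctuations fix the exponential depletion of soft modes, with a coefficient $1/(3\cdot6^{1/3})\simeq0.183$. We also prove, at any coupling, a formula for the participation ratio of almost every mode. It shows that peak modes involve a finite fraction of the $N$ oscillators, rather than the predicted $\sim\sqrt N$ of them.

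## I. Introduction

Glasses have more low-frequency vibrations than Debye's theory accounts for. Moriel, Lerner and Bouchbinder [1] showed, using experimental and simulation data, that the nonphononic vibrational density of states (VDoS) ${\cal D}_{\rm G}(\omega)$ has an $\omega^4$ tail followed by a peak at a frequency $\omega_{\rm p}$. In a mean-field model of $N$ interacting vibrations [2–4], they argued that at weak coupling

$$
\omega_{\rm p}\sim h^{1/3},\quad {\cal D}_{\rm G}(\omega_{\rm p})\sim h^{1/3},\quad \bar e(\omega_{\rm p})\sim \frac{h^{1/3}J}{\sqrt N},\quad \bar e_{\rm plateau}\sim \frac{J}{\sqrt N}.\tag{1}
$$

Here $\bar e$ is the mean participation ratio. These relations rest on scaling arguments and simulations.

An exact treatment faces two obstacles. First, the model's replica-symmetric solution is unstable at every $J>0$ [5,6], and a quench need not reach the ground state. Second, the diagonal of the Hessian at a minimum depends on the couplings. Existing calculations for this model assume that the dependence can be ignored [5,7]. Recent work treats the peak numerically at $h=0$ [7], and the tail in the glassy phase through a simplified model [8].

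Here, we overcome both obstacles and obtain the peak's line shape, position and height, along with the participation ratio of its modes. The first relation in Eq. (1) is confirmed and sharpened, and the other three are corrected. The proofs are given in the Supplementary Materials (SM).

## II. The mean-field model and its spectrum at arbitrary coupling

The model is

$$
H=\sum_{i=1}^N\Big(\frac{\kappa_i x_i^2}{2}+\frac{x_i^4}{24}-hx_i\Big)+\sum_{i<j}J_{ij}x_ix_j .\tag{2}
$$

The stiffnesses $\kappa_i$ are uniform on $[0,\kappa_0]$, and the $J_{ij}$ are centered Gaussians of variance $J^2/N$, all independent. The bare VDoS is $g_0(\omega)=2\omega/\kappa_0$.

The Hessian is the coupling matrix $\mathbf J$ plus a diagonal with entries $a_i=\kappa_i+x_i^2/2$. It has eigenvalues $\lambda_\alpha=\omega_\alpha^2$, normalized modes $\psi_\alpha$, and participation ratios $e_\alpha=1/(N\sum_i\psi_{\alpha i}^4)$. We write $\langle\cdot\rangle$ for an average over $i$, or for a normalized trace.

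Given the $a_i$, let $\zeta(z)$ be the solution in the upper half-plane of

$$
\zeta=z+J^2\Big\langle\frac1{a_i-\zeta}\Big\rangle .\tag{3}
$$

It extends continuously to real $z=\lambda$ [9]. Define

$$
\rho(\lambda)=\frac{{\rm Im}\,\zeta}{\pi J^2},\qquad w_i(\lambda)=\frac{J^2}{|a_i-\zeta|^2},\qquad e(\lambda)=\frac1{3\langle w_i^2\rangle}.\tag{4}
$$

**Theorem 1.** *Fix $h\geq0$ and $J,\kappa_0,\theta>0$. With probability tending to one as $N\to\infty$, the following hold at every stationary point of $H$.*

*(a) For all $\lambda$, the fraction of eigenvalues below $\lambda$ is within $\theta$ of $\int_{-\infty}^\lambda\rho$.*

*(b) All but $\theta N$ modes satisfy $\rho(\lambda_\alpha)>0$ and $|e_\alpha-e(\lambda_\alpha)|\le\theta$.*

The proof is in SM S-II. We may therefore identify ${\cal D}_{\rm G}(\omega)=2\omega\rho(\omega^2)$ and $\bar e(\omega)=e(\omega^2)$, whichever minimum the quench selects.

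For a diagonal *independent* of the couplings, Gaussian modes with the Lorentzian profile $w_i$ are well known [10,11]. This description has also been applied to the Hessians of vector spin glasses [12]. Eigenvalue estimates that hold for all diagonals at once, in the spirit of (a), appear in [13,14]. The new part is (b), which holds for a diagonal that depends arbitrarily on the couplings.

## III. The shape, position and height of the peak

For $h>0$, the dimensionless parameters are

$$
y=\frac{J}{h^{1/3}\kappa_0^{1/2}},\qquad K=\frac{\kappa_0}{h^{2/3}} .
$$

By *weak coupling* we mean $K\ge1$ and $y^2\ln(1+K)\to0$. This allows $K\to\infty$, and even $J\gg h^{2/3}$. The limit $N\to\infty$ is taken first. Thus, for any tolerance on the $o(1)$ terms below and any sufficiently small $y^2\ln(1+K)$, all stationary points meet that tolerance with probability tending to one.

The mechanism is visible in a single oscillator, as in the picture of Gurevich, Parshin and Schober [3,15]. Force balance, $\kappa x+x^3/6=h$, gives $\omega^2=h/x+x^2/3$. As $\kappa$ varies, this frequency passes through an interior minimum,

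$$
\omega_*=(3h/2)^{1/3}.
$$

The VDoS at $J=0$ therefore diverges as $(\omega-\omega_*)^{-1/2}$. The height of the peak is set by the way interactions round this divergence.

Interactions add a Gaussian force of standard deviation $\sigma h$. If $u_k>0$ solves $ku+u^3/6=1$, then

$$
\sigma^2=y^2Q(K),\qquad Q(K)=\int_0^Ku_k^2\,dk=\tfrac32\,6^{1/3}-u_K-\tfrac1{12}u_K^4 .\tag{5}
$$

The rounded singularity is described by

$$
F(s)=\int_0^\infty\frac{e^{-(s-t)^2/2}}{\sqrt{2\pi t}}\,dt,\qquad s=\frac{(\omega/\omega_*)^3-1}{\sigma}.\tag{6}
$$

Integration by parts gives $F''+sF'+F/2=0$, so every critical point of $F$ is a strict maximum. Since $F$ vanishes at $\pm\infty$, there is exactly one. The Taylor series places it at $s_{\rm p}\simeq0.765$, with $F_{\rm p}=F(s_{\rm p})\simeq1.021$.

**Theorem 2.** *At weak coupling, the following hold at every stationary point.*

*(a) Uniformly in $\omega>0$,*

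$$
{\cal D}_{\rm G}(\omega)=\frac{2\omega}{\kappa_0}\sqrt{\frac3{2\sigma}}\;\big[F(s)+o(1)\big].\tag{7}
$$

*Consequently, any maximizer $\omega_{\rm p}$ of ${\cal D}_{\rm G}$ on $[0,2\omega_*]$ satisfies*

$$
\omega_{\rm p}=\omega_*\Big[1+\frac{s_{\rm p}}3\sigma+o(\sigma)\Big],\qquad
{\cal D}_{\rm G}(\omega_{\rm p})=F_{\rm p}\sqrt{\frac6\sigma}\,\frac{\omega_*}{\kappa_0}\,[1+o(1)].\tag{8}
$$

*(b) Fix $\omega/\omega_*>1$, different from $2^{1/6}$, with $\omega^2\le\kappa_0$. Let $t_-<1<t_+$ be the positive roots of $3t-t^3=2(\omega_*/\omega)^3$. Then*

$$
\frac{{\cal D}_{\rm G}(\omega)}{g_0(\omega)}\to\frac1{1-t_-^2}+\frac{\mathbf 1\{\omega<2^{1/6}\omega_*\}}{t_+^2-1}.\tag{9}
$$

*(c) Fix $\omega/\omega_*\in(0,1)$. The fraction ${\cal N}(\omega)$ of eigenvalues below $\omega^2$ satisfies*

$$
\ln{\cal N}(\omega)=-\frac{[1-(\omega/\omega_*)^3]^2+o(1)}{2\sigma^2}.\tag{10}
$$

The proof is in SM S-I. For $K\gg1$ we have $\sigma\simeq1.651\,y$, and Eq. (8) reads

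$$
\omega_{\rm p}\simeq1.145\,h^{1/3}(1+0.421\,y),\qquad {\cal D}_{\rm G}(\omega_{\rm p})\simeq2.23\,\frac{h^{1/2}}{J^{1/2}\kappa_0^{3/4}} .\tag{11}
$$

The height exceeds that in Eq. (1) by the divergent factor $y^{-1/2}$. The argument of [1] spreads the displaced modes over a frequency range of order $h^{1/3}$, whereas the top of the peak has a width of order $yh^{1/3}$.

The heights reported in [1] were measured at $0.11\lesssim y\le0.25$. At these values, the Lorentzian broadening due to mode mixing, of order $y^{3/2}$, is still comparable to the Gaussian width, of order $y$. We therefore do not expect Eq. (11) to fit those data quantitatively.

Equation (10) connects the peak to the tail. As $\omega/\omega_*\to0$ and $K\to\infty$, its exponent becomes $-c_{\rm g}/y^2$, with

$$
c_{\rm g}=\frac1{3\cdot6^{1/3}}\simeq0.183 .\tag{12}
$$

The form $e^{-c_{\rm g}/y^2}$ for the tail's prefactor was deduced in [4] from a Gaussian-force argument, and the numerical value quoted in [1] is $c_{\rm g}\simeq0.2$.

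## IV. The participation ratio of the boson peak modes

Where $\rho>0$, the imaginary part of Eq. (3) gives $\langle w_i\rangle=1$. Since also $w_i\le(\pi J\rho)^{-2}$, at every coupling

$$
\frac{\pi^2}{12}\Big[\frac{J{\cal D}_{\rm G}(\omega)}{\omega}\Big]^2\le\bar e(\omega)\le\frac13 .\tag{13}
$$

This excludes the factors $N^{-1/2}$ in Eq. (1). It agrees with the description of peak modes as delocalized in [7]. At weak coupling, $\bar e$ is asymptotically twice the lower bound.

**Theorem 3.** *At weak coupling, for bounded $s$ and at the frequencies of Theorem 2(b), every stationary point satisfies*

$$
\bar e(\omega)=\frac{\pi^2}{6}\Big[\frac{J{\cal D}_{\rm G}(\omega)}{\omega}\Big]^2[1+o(1)].\tag{14}
$$

The participation ratio thus has the line shape $F^2$ and peaks together with the VDoS. To leading order, for $K\gg1$,

$$
\bar e(\omega_{\rm p})=\frac{\pi^2F_{\rm p}^2J^2}{\sigma\kappa_0^2}\simeq6.23\,\frac{h^{1/3}J}{\kappa_0^{3/2}},\qquad
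\bar e_{\rm plateau}=\frac{2\pi^2}3\frac{J^2}{\kappa_0^2}.\tag{15}
$$

The plateau value follows because the right side of Eq. (9) tends to one for $\omega\gg\omega_*$.

The dependence $h^{1/3}J$, observed in [1] at a single system size, is recovered. By Eq. (14), it is a consequence of the divergent peak height: a $J$-independent height would give $\bar e(\omega_{\rm p})\propto J^2$. The plateau is quadratic in $J$. The linear law in Eq. (1) was tested only over $0.04\le J\le0.05$.

## V. Conclusions and outlook

At weak coupling, the relative force fluctuation $\sigma$ controls the width and height of the boson peak, the enhanced participation of its modes, and the depletion of softer modes. In particular, Eqs. (8) and (10) give an asymptotic relation between the depletion exponent and the peak's enhancement,

$$
\frac1{2\sigma^2}\simeq0.204\,\Big[\frac{{\cal D}_{\rm G}(\omega_{\rm p})}{g_0(\omega_{\rm p})}\Big]^4 .
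$$

Within the model, this quantifies the observation of [1] that a mild growth of the peak accompanies a strong suppression of the tail.

We have not proved the $\omega^4$ law itself, since Eq. (10) takes the weak-coupling limit before $\omega\to0$. The sharpness of the peak also relies on a uniform $h$, and we expect a broad distribution of internal forces to cut it off. Simulations that vary $J$ and $N$ separately could test Eqs. (11) and (14).

---

# Supplementary Materials

Auxiliary symbols are local to each of the two sections. We use Gaussian concentration, Lévy's inequality on the sphere, Chevet's inequality and volume bounds for nets in their standard forms [16].

## S-I. The weak-coupling limit

Rescaling $x$ by $h^{1/3}$ and stiffnesses by $h^{2/3}$ sets $h=1$, $\kappa_0=K$ and $J^2=y^2K$. Fix $\delta\in(0,1/2]$. Constants $c,C$ may depend on $\delta$, but not on $y$, $K$ or $N$.

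### A. All stationary points lie near one configuration

We start from the effective oscillator of [5], with its force truncated from below. For real $f$ and $\Delta\in[0,1]$, put $b=\max(1+f,\delta)$. Let $X(\kappa,f)$ be the unique positive root of

$$
(\kappa-\Delta)X+X^3/6=b .
$$

Its curvature is

$$
A=\kappa-\Delta+X^2/2=b/X+X^2/3\ge(3b/2)^{2/3}.\tag{S1}
$$

We have $A\ge c(1+\kappa)$ and $X\le C(1+b)/(1+\kappa)$. The derivatives $\partial_fX=\mathbf 1\{b>\delta\}/A$ and $\partial_\kappa X=-X/A$ are bounded.

Let $f$ be a centered Gaussian of variance $\hat\sigma^2$, independent of $\kappa$, and require

$$
\hat\sigma^2=J^2\,\mathbb EX^2,\qquad \Delta=J^2\,\mathbb E\,\partial_fX .\tag{S2}
$$

The right sides are continuous in $(\hat\sigma^2,\Delta)\in[0,1]^2$, and are bounded by $Cy^2$ and $Cy^2\ln(1+K)$, respectively. Brouwer's theorem gives a solution. At weak coupling $\Delta\to0$, and dominated convergence gives $\hat\sigma/\sigma\to1$. The theorems are unaffected by replacing $\sigma$ with $\hat\sigma$, so we drop the hat.

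Next we run Bolthausen's iteration [17], starting from $x_i^0=\sigma/J$ and $x^{-1}=0$:

$$
f^{m+1}=-\mathbf Jx^m-\Delta x^{m-1},\qquad x_i^{m+1}=X(\kappa_i,f_i^{m+1}).
$$

The state-evolution theorem [17,18] applies because $X$ is Lipschitz and $\Delta$ is the limiting Onsager coefficient. It states that, for fixed $m$, the empirical law of $(\kappa_i,f_i^1,\dots,f_i^m)$ converges in probability, with its second moments. In the limit, the $f$'s are centered jointly Gaussian variables independent of $\kappa$, with $\mathbb Ef^{l+1}f^{m+1}=J^2\,\mathbb Ex^lx^m$. The missing diagonal of $\mathbf J$ has vanishing norm and does not affect this.

By Eq. (S2), every $f^m$ has variance $\sigma^2$. The bound on $\partial_fX$ gives

$$
\mathbb E(f^{m+1}-f^m)^2\le Cy^2\,\mathbb E(f^m-f^{m-1})^2,
$$

so the increments vanish geometrically. Direct substitution yields

$$
\partial_iH(x^m)=(\delta-1-f_i^m)_++(f_i^m-f_i^{m+1})+\Delta(x_i^m-x_i^{m-1}).
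$$

For a large fixed $m$, the configuration $\tilde x=x^m$ therefore satisfies, with probability tending to one,

$$
\langle(\partial_iH(\tilde x))^2\rangle\le p:=e^{-(1-\delta)^2/2\sigma^2}.\tag{S3}
$$

For $R={\rm diag}(1+\kappa_i)^{-1/2}$ and a matrix $Z$ of independent standard Gaussians, Chevet's inequality reads $\mathbb E\|RZR\|\le2\|R\|\,\|R\|_{\rm HS}$. Up to its diagonal, $\mathbf J=J(Z+Z^{\sf T})/\sqrt{2N}$. Together with concentration, this gives

$$
|v\cdot\mathbf Jv|\le3y\sqrt{\ln(1+K)}\,\sum_i(1+\kappa_i)v_i^2\quad\text{for all }v.\tag{S4}
$$

Now let $x$ be any stationary point, and put $v=x-\tilde x$. Whatever the value of $x_i$, the secant stiffness obeys

$$
\kappa_i+\frac{x_i^2+x_i\tilde x_i+\tilde x_i^2}{6}\ge\kappa_i+\frac{\tilde x_i^2}{8}\ge \frac{A_i}4\ge c(1+\kappa_i).
$$

With Eq. (S4), this implies

$$
-v\cdot\nabla H(\tilde x)=v\cdot[\nabla H(x)-\nabla H(\tilde x)]\ge c|v|^2/2 .
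$$

The Cauchy–Schwarz inequality and Eq. (S3) then give

$$
\langle(x_i-\tilde x_i)^2\rangle\le Cp .\tag{S5}
$$

Hence, at every stationary point, the empirical law of $a_i-\Delta$ is within $C\sqrt p$ of the law of $A$, when tested against 1-Lipschitz functions. Since $K=e^{o(1/y^2)}$, this error stays below $e^{-c/y^2}$ after multiplication by fixed powers of $K$ and $1/y$. We call such errors *negligible*.

### B. The distribution of curvatures

The event $b=\delta$ has probability at most $p$. On its complement, write the density of $A$ as $n(A)/K$.

Put $X=t\sqrt A$ and $\beta=\frac23A^{3/2}$. Equation (S1) becomes $3t-t^3=2b/\beta$, which has two positive roots $t_\pm$ when $b<\beta$. At fixed $b$ we have $dA/d\kappa=1-t^2$. Therefore

$$
n(A)=\mathbb E_b\sum_\pm\frac{\chi_\pm}{|1-t_\pm^2|},\tag{S6}
$$

where $\chi_\pm$ is the indicator of $\delta<b<\beta$ and $\kappa=A(1-t_\pm^2/2)+\Delta\in[0,K]$.

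The factorization $(t-1)^2(t+2)=2(1-b/\beta)$ gives

$$
\frac1{|1-t^2|}=\frac{\sqrt{t+2}}{\sqrt2\,(1+t)}\sqrt{\frac{\beta}{\beta-b}} .
$$

The first factor is at most one. With $s=(\beta-1)/\sigma$, we have $\mathbb E(\beta-1-f)_+^{-1/2}=\sigma^{-1/2}F(s)$, where the integrand is zero for $f>\beta-1$. Since $F(s)\le C(1+|s|)^{-1/2}$,

$$
\sqrt\sigma\,n(A)\le C\sqrt{\sigma+(1+|s|)^{-1}} .\tag{S7}
$$

For bounded $s$ and $f/\sigma$, both roots tend to one, and $\kappa\to\omega_*^2/2\simeq0.655$, which lies inside $[0,K]$. Each first factor then tends to $\sqrt{3/8}$. Dominated convergence for bounded $s$, and Eq. (S7) for large $|s|$, give

$$
\sqrt\sigma\,n(A)=\sqrt{3/2}\,F(s)+o(1)\quad\text{uniformly in }A.\tag{S8}
$$

For fixed $\beta>1$, the neighborhood of $b=\beta$ contributes an exponentially small amount, and we may let $b\to1$ in Eq. (S6). The upper cutoff is inactive when $A\le K$. The condition $\kappa\ge0$ becomes $t_+\le\sqrt2$, that is, $\beta\le\sqrt2$. Thus $n(\omega^2)$ tends to the right side of Eq. (9), locally uniformly away from $\beta=\sqrt2$.

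### C. Proof of Theorems 2(a), 2(b) and 3

Write $\zeta=\Delta+\xi+i\Gamma$. Biane's description [9] of Eq. (3) on the real axis is as follows. Set

$$
\Gamma(\xi)=\inf\Big\{\gamma>0:\ J^2\Big\langle\frac1{(a_i-\Delta-\xi)^2+\gamma^2}\Big\rangle\le1\Big\}.
$$

Then $\lambda(\xi)=\Delta+\xi-J^2{\rm Re}\langle(a_i-\zeta)^{-1}\rangle$ is an increasing homeomorphism of $\mathbb R$, and $\rho(\lambda(\xi))=\Gamma(\xi)/\pi J^2$.

Let $L_\gamma$ be the normalized Lorentzian of half-width $\gamma$, and take $\gamma=\max(\Gamma,y^3)$. By part A, up to a negligible error,

$$
J^2\Big\langle\frac\gamma{(a_i-\Delta-\xi)^2+\gamma^2}\Big\rangle=\pi y^2(L_\gamma*n)(\xi).
$$

The left side equals $\Gamma$ if $\Gamma\ge y^3$, and is at most $y^3$ otherwise. In both cases,

$$
K\rho(\lambda(\xi))=\frac{\Gamma}{\pi y^2}=(L_\gamma*n)(\xi)+O(y).\tag{S9}
$$

Equation (S7) now gives $\gamma\le Cy^{3/2}=o(\sigma)$. The convolution therefore preserves both Eq. (S8) and the limit at fixed $\beta>1$.

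It remains to replace $\xi$ by $\lambda$. Equation (S2) says that $\Delta=y^2\int n(A)\,dA/A$. For bounded $\xi$ with $\Gamma\ge y^3$, up to a negligible error,

$$
\lambda-\xi=y^2\,{\rm Re}\!\int n(A)\Big[\frac1A-\frac1{A-\xi-i\Gamma}\Big]dA=O\big(y^{3/2}\ln\tfrac1y\big)=o(\sigma).
$$

The bound uses $n\le Cy^{-1/2}$, the lower bound (S1), and the $A^{-2}$ decay of the bracket. It applies for bounded $s$ and at the frequencies of Theorem 2(b). Outside a large window $|s|\le S$, monotonicity of $\lambda(\xi)$ shows that $\sqrt\sigma K\rho$ and $F$ are both small. This proves Eqs. (7) and (9). Equation (8) follows from the uniqueness of the maximum of $F$.

For bounded $s$, and at the frequencies of Theorem 2(b), we have $\Gamma=\pi y^2n(\xi)[1+o(1)]$. The squared Lorentzian has integral $\pi/2\Gamma^3$ and width $\Gamma$. Up to a negligible error, it follows that

$$
\langle w_i^2\rangle=J^2y^2\!\int\!\frac{n(A)\,dA}{[(A-\xi)^2+\Gamma^2]^2}=\frac{J^2}{2\Gamma^2}[1+o(1)].
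$$

Thus $e=\frac23\pi^2J^2\rho^2[1+o(1)]$, which is Theorem 3. ∎

### D. Proof of Theorem 2(c)

Let $\beta=(\omega/\omega_*)^3<1$ and choose $\delta<\beta/2$. By Eq. (S1), $A\le\omega^2$ requires $b\le\beta$.

Conversely, fix a small $\theta>0$ and take $b\in[\beta-2\theta,\beta-\theta]$. Then $A\le\omega^2$ on an interval of $\kappa$ of length at least $c(\theta)$, inside $[0,1]$ and around $\Delta+\frac12(3b/2)^{2/3}$. Since $\sigma^2\ln K\to0$, these two bounds give

$$
\sigma^2\ln\mathbb P(A\le\omega^2)\to-(1-\beta)^2/2 .\tag{S10}
$$

Suppose that one of $a_i$ and $\tilde a_i=\kappa_i+\tilde x_i^2/2$ is below $\omega^2$ and the other is above $\omega^2+\theta$. Then $|x_i-\tilde x_i|\ge c\theta$. By Eq. (S5), the fraction of such sites is at most $Cp/\theta^2$. This is exponentially smaller than the probability in Eq. (S10).

Finally, Eq. (S4) places the Hessian between the matrices ${\rm diag}[a_i\pm\theta(1+a_i)]$. Monotonicity of eigenvalues, $\Delta\to0$, and then $\theta\to0$ yield Eq. (10). ∎

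## S-II. Modes of a Hessian whose diagonal depends on the couplings

Here we rescale the Hessian so that $J=1$. Let $W$ be a GOE matrix, with density proportional to $e^{-N{\rm Tr}W^2/4}$.

**Proposition.** *Fix a compact interval $I$ and $\rho_0>0$. With probability tending to one, the following holds uniformly over all $D={\rm diag}(a_i)$ with $|a_i|\le N$ and $\rho\ge\rho_0$ on $I$. The matrix $M=D+W$ has $N\int_I\rho+o(N)$ eigenvalues in $I$, and all but $o(N)$ of them satisfy $e_\alpha=e(\lambda_\alpha)+o(1)$.*

Equation (3) implies $\langle w_i\rangle\le1$ and

$$
{\rm Re}\big[1-\langle(a_i-\zeta)^{-2}\rangle\big]=1-\langle w_i\rangle+2({\rm Im}\,\zeta)^2\langle w_i^2\rangle .\tag{S11}
$$

This is bounded below whenever ${\rm Im}\,\zeta$ is. In that region, $\zeta$ is therefore Lipschitz in $z$ and in $D$ (in operator norm). In particular, ${\rm Im}\,\zeta\ge c$ whenever ${\rm Re}\,z$ lies in a fixed neighborhood $I'$ of $I$.

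*The Proposition implies Theorem 1.* The identity $x\cdot\nabla H=0$ and the boundedness of $\|\mathbf J\|$ give $\langle x_i^4\rangle\le C$ at all stationary points. Hence $|a_i|\le C\sqrt N$, and $\rho$ has a bounded second moment. Also $\rho\le1/\pi$. For small $\rho_0$, a fixed fine grid of intervals thus always has a subfamily on which $\rho\ge\rho_0$ and which carries almost all the mass. We apply the Proposition to each interval, absorbing the vanishing diagonal of $W$ into $D$.

To prove the Proposition, we first fix $D$. An event is *overwhelming* if it fails with probability at most $e^{-cN\ln^2N}$. The symbol $\lesssim$ allows constants and powers of $\ln N$, and "most" means all but $o(N)$. By Gaussian concentration, a function of $W$ that is $\Lambda$-Lipschitz in the Hilbert–Schmidt (HS) norm is overwhelmingly within $\Lambda\ln N$ of its mean. In particular, $\|W\|\le2\ln N$ overwhelmingly.

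Set $\epsilon=1/100$. Divide $I$ into equal blocks $B$ of length $\eta\asymp N^{-1/2+\epsilon}$. Denote their centers by $E_B$, the spectral projectors of $M$ by $P_B$, and the ranks by $n_B$.

### A. The projectors have a Lorentzian profile

Let $G=(M-z)^{-1}$, $m=\zeta-z$ and $\bar m=\mathbb E\langle G\rangle$. Take $z=E+iv$ with $E\in I'$ and $\eta_1:=\eta N^{-\epsilon/2}\le v\le C_0$, and put $q=1/(Nv^2)$.

The Poincaré inequality and $\sum_k|G_{ik}|^2={\rm Im}\,G_{ii}/v$ give ${\rm Var}\,G_{ii}\le2q\,\mathbb E|G_{ii}|^2$. Hence ${\rm Var}\,G_{ii}\le4q|\mathbb EG_{ii}|^2$. Gaussian integration by parts gives

$$
(a_i-z)\mathbb EG_{ii}-\mathbb E[\langle G\rangle G_{ii}]-N^{-1}\mathbb E(G^2)_{ii}=1 .
$$

Thus $\mathbb EG_{ii}=(a_i-z-\bar m-\varepsilon_i)^{-1}$, with $|\varepsilon_i|\le Cq(1+\max_k|\mathbb EG_{kk}|)$.

Suppose that $|\bar m-m|$ is small and $\max_k|\mathbb EG_{kk}|\le4/{\rm Im}\,\zeta$. Averaging over $i$ and using Eq. (S11) yields $|\bar m-m|\le C(q+|\bar m-m|^2)$, which improves both assumptions. They hold at $v=C_0$ for large $C_0$, so by continuity they hold down to $\eta_1$. We obtain

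$$
|\bar m-m|\le Cq,\qquad \mathbb E\big|G_{ii}-(a_i-\zeta)^{-1}\big|\le C\sqrt q .\tag{S12}
$$

Consider

$$
\Theta=\int_{I'}\big\langle\big|G_{ii}(E+i\eta_1)-(a_i-\zeta(E))^{-1}\big|\big\rangle\,dE .
$$

It is Lipschitz with constant $\pi/(\sqrt N\eta_1)$. This follows from the resolvent identity, the bound $\sum_i|(GZG')_{ii}|\le\|GZ\|_{\rm HS}\|G'\|_{\rm HS}$, and $\int G^*G\,dE=\pi/\eta_1$. Hence $\Theta\lesssim N^{-\epsilon/2}$ overwhelmingly.

To pass to sharp projectors, let $g(\lambda)=\eta_1/(\eta_1+d(\lambda))$, where $d$ is the distance to the nearest block endpoint. Then

$$
\sum_B|\mathbf 1_B-L_{\eta_1}*\mathbf 1_B|\le Cg,\qquad g\le C\,L_{\eta_1}*(g\mathbf 1_{I'})+C\eta_1 .
$$

Therefore $\langle g(M)\rangle\le C(\int_{I'}g+\Theta+\eta_1)\lesssim N^{-\epsilon/2}$. Since ${\rm Im}(a_i-\zeta)^{-1}=\pi\rho w_i$, we conclude that

$$
\sum_B\sum_i\big|(P_B)_{ii}-\eta\rho(E_B)w_i(E_B)\big|\lesssim N^{1-\epsilon/2}.\tag{S13}
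$$

This proves the eigenvalue count for fixed $D$.

Call $B$ *regular* if it meets two conditions:

1. Its inner sum in Eq. (S13) is at most $N^{1-\epsilon/4}\eta$. In particular, $n_B\asymp N\eta$.
2. For every dyadic $t\in[\eta,1]$, at least $c_1Nt$ eigenvalues lie within $t$ of $E_B$.

A fraction $\lesssim N^{-\epsilon/4}$ of the blocks violates the first condition. For small $c_1$, violating the second at scale $t$ forces half of the blocks in that window to violate the first. Double counting at each of the $O(\ln N)$ scales shows that most eigenvalues in $I$ belong to regular blocks.

### B. Modes carry little weight on small sets of sites

**Lemma.** *Fix a family of at most $e^{\cal E}$ subspaces of dimension at most $k\le CN\eta$, with ${\cal E}\ge N\ln^2N$. Overwhelmingly, for every regular $B$ and every $U$ in the family, with projector $\Pi_U$,*

$$
{\rm Tr}\,\Pi_UP_B\lesssim k\eta+{\cal E}/N .
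$$

*Proof.* We use a subspace version of the Schur-complement argument for delocalization [19]. Fix a subspace $Y$ of dimension $r\le k$ and a dyadic $t\in[\eta\ln^2N,1]$, and set $z=E_B+it$. Let $G'$ be the resolvent of the compression of $M$ to $Y^\perp$, and let $Z$ be the off-diagonal block of $M$. Then

$$
P_B\le2t\,{\rm Im}\,G,\qquad {\rm Im}\,G_{YY}\le\Sigma^{-1},\qquad \Sigma=t+Z^{\sf T}({\rm Im}\,G')Z .
$$

So $P_B\ge C_1t$ on $Y$ forces ${\rm Tr}\,\Sigma\le2r/C_1$.

If $B$ is regular, interlacing leaves at least $c_1Nt/2$ eigenvalues of the compression within $t$ of $E_B$. The entries of $Z$ are independent Gaussians of variance $1/N$, independent of the compression. Hence $2Nt\,{\rm Tr}\,\Sigma$ dominates a noncentral $\chi^2$ variable with $d\ge c_1rNt/2$ degrees of freedom. We use $\mathbb P(\chi^2\le xd)\le(ex)^{d/2}$ for $x<1$. For large $C_1$, it gives

$$
\mathbb P(B\text{ is regular and }P_B\ge C_1t\text{ on }Y)\le e^{-rNt}.
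$$

The $r$-dimensional subspaces of $U$ have a $1/N$-net of size $e^{Crk\ln N}\le e^{rNt/2}$. Take $r=\lceil6{\cal E}/Nt\rceil$ whenever this is at most $k$, and use a union bound. Overwhelmingly, for all $U$, $t$ and regular $B$, the matrix $\Pi_UP_B\Pi_U$ has at most $6{\cal E}/Nt$ eigenvalues above $2C_1t$. Summing over dyadic $t$ proves the Lemma. ∎

We apply the Lemma twice. First take all coordinate subspaces of dimension $k=\lceil N^{1/2-\epsilon/2}\rceil$. If $S_B$ is the set of the $k$ sites with the largest $(P_B)_{ii}$, then

$$
\sum_{i\in S_B}(P_B)_{ii}\lesssim N^{\epsilon/2},\qquad \max_{i\notin S_B}(P_B)_{ii}\lesssim\eta .\tag{S14}
$$

Next let $\nu=\lceil N\eta\rceil$, and let $|\psi|_\nu$ be the Euclidean norm of the $\nu$ largest entries of $\psi$. There is a set of at most $(5N)^\nu$ unit vectors such that every $\psi$ has overlap at least $|\psi|_\nu/2$ with one of them. Apply the Lemma to all spans of at most $CN\eta$ of these vectors, and choose one vector for each mode in $B$. This gives

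$$
\frac1{n_B}\sum_{\alpha\in B}|\psi_\alpha|_\nu^2\lesssim\eta .\tag{S15}
$$

### C. Nearby modes have nearly equal interaction energies

Write $W_{\alpha\alpha}=\psi_\alpha\cdot W\psi_\alpha$, and similarly $D_{\alpha\alpha}$. Let $\eta_2=N^{-1/5}$, and let each of $G_1,G_2$ be the resolvent at $E+i\eta_2$ or $E-i\eta_2$. Gaussian integration by parts, with ${\rm Var}\langle G_j\rangle\le C/(N\eta_2^2)^2$, gives

$$
\mathbb E\langle WG_1G_2\rangle=-(\bar m_1+\bar m_2)\,\mathbb E\langle G_1G_2\rangle+O(N^{-1}\eta_2^{-4}),
$$

$$
\mathbb E\langle WG_1WG_2\rangle=\bar m_1\bar m_2-(\bar m_1+\bar m_2)\,\mathbb E\langle WG_1G_2\rangle+O(N^{-1}\eta_2^{-4}).
$$

For $V=W+c_E$, with $c_E=2\,{\rm Re}\,\bar m(E+i\eta_2)$, it follows that

$$
\mathbb E\langle VG_1VG_2\rangle=\bar m_1\bar m_2+(\bar m_1+\bar m_2-c_E)^2\,\mathbb E\langle G_1G_2\rangle+o(1).
$$

If $G_2=G_1^*$, the second term vanishes. If $G_2=G_1$, it is bounded, because $\mathbb E\langle G^2\rangle=\bar m'$ is bounded by Eqs. (S11)–(S12) and Cauchy's estimate. Thus

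$$
\Xi^2:={\rm Tr}(V\,{\rm Im}G\;V\,{\rm Im}G)=\eta_2^2\|GVG\|_{\rm HS}^2
$$

has mean $O(N)$.

On the convex set $\|W\|\le2\ln N$, the function $\Xi$ has Lipschitz constant $\lesssim\eta_2^{-2}\ll\sqrt N$. Concentration for a Lipschitz extension gives $\Xi\lesssim\sqrt N$ overwhelmingly. Keeping only diagonal terms in the eigenbasis,

$$
\sum_{|\lambda_\alpha-E|\le\eta_2}(W_{\alpha\alpha}+c_E)^2\le4\eta_2^2\,\Xi^2\lesssim N\eta_2^2 .
$$

Cover $I$ by $O(1/\eta_2)$ such windows, with each block contained in one of them. By the Cauchy–Schwarz inequality, there are constants $c_B$ with

$$
\sum_B\sum_{\alpha\in B}|W_{\alpha\alpha}+c_B|\lesssim N^{9/10}.\tag{S16}
$$

### D. Near-degenerate clusters are small

Given the eigenvectors, the ordered eigenvalues have density proportional to

$$
\prod_{\alpha<\beta}(\lambda_\beta-\lambda_\alpha)\;e^{-N\sum_\alpha(\lambda_\alpha-D_{\alpha\alpha})^2/4}.
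$$

The translation $\lambda_\alpha\mapsto\lambda_\alpha+\alpha N^{-4}$ preserves order and volume. When $\|W\|\le2\ln N$, it changes the exponent by $o(1)$. It increases every factor in the product, and at least doubles those below $N^{-4}$. So the probability that $\|W\|\le2\ln N$ and at least $j$ pairs are that close is at most $2^{1-j}$. Overwhelmingly, there are at most $N\ln^2N$ such pairs.

Let $\ell=\lceil\ln^3N\rceil$ and ${\cal V}_\alpha={\rm span}\{\psi_\beta:|\beta-\alpha|\le\ell\}$. For most $\alpha$, this space contains all modes whose eigenvalues are within $N^{-4}$ of $\lambda_\alpha$. Below we keep only those $\alpha$ whose $2\ell+1$ modes lie in a single regular block. This discards $o(N)$ modes.

### E. Rotating the modes within a block

Condition on the eigenvalues, on all the $P_B$, and on the modes outside regular blocks. Assume Eq. (S14), which depends only on these data. Relative to independent Haar measures, the bases of the regular blocks have density $e^T/\mathbb E_{\rm Haar}e^T$, where

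$$
T=\frac N2\sum_{B\ {\rm regular}}\ \sum_{\alpha\in B}(\lambda_\alpha-\bar\lambda_B)D_{\alpha\alpha}
$$

and $\bar\lambda_B$ is the mean eigenvalue in $B$.

Since $\mathbb E_{\rm Haar}T=0$, Jensen's inequality bounds this density by $e^T$. We may replace $D_{\alpha\alpha}$ by $\lambda_\alpha-\bar\lambda_B-W_{\alpha\alpha}-c_B$ without changing $T$. Equation (S16) then gives, overwhelmingly,

$$
T\lesssim N^{2-1/10}\eta .\tag{S17}
$$

For a unit vector $\phi$ in the range of $P_B$, define

$$
\Phi(\phi)=N\sum_i\min(\phi_i^2,\tau)^2,\qquad\tau=N^{-1+\epsilon}.
$$

We compute its mean $\Phi_B$ for uniformly distributed $\phi$. Sites in $S_B$ contribute at most $|S_B|N\tau^2=o(1)$. At the other sites, $N(P_B)_{ii}/n_B\lesssim1$, so truncation has a vanishing effect, and

$$
\mathbb E\phi_i^4=\frac{3(P_B)_{ii}^2}{n_B(n_B+2)} .
$$

Regularity gives $\langle|N(P_B)_{ii}/n_B-w_i|\rangle=O(N^{-\epsilon/4})$, and the $w_i$ are bounded. Hence

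$$
\Phi_B=3\langle w_i(E_B)^2\rangle+o(1).\tag{S18}
$$

Now set

$$
\Upsilon_\alpha=\max_{\phi\in{\cal V}_\alpha,\,|\phi|=1}\Big[\,|\Phi(\phi)-\Phi_B|+N^{1/4+\epsilon}\max_{i\notin S_B}|\phi_i|\,\Big].
$$

By Eq. (S14), the bracket is Lipschitz in $\phi$ with constant $\lesssim N^{3\epsilon/2}$. Lévy's inequality and a net of $e^{O(\ell\ln N)}$ coefficient vectors give $\mathbb E_{\rm Haar}\Upsilon_\alpha\lesssim N^{-1/4+\epsilon}$.

The sum $\sum_\alpha\Upsilon_\alpha$ does not depend on the signs of the modes. As a function of the bases, it has HS-Lipschitz constant $\Lambda\lesssim N^{1/2+3\epsilon/2}$. On a product of groups $SO(n_B)$, such a function exceeds its mean by $u$ with probability at most $e^{-(n-2)u^2/24\Lambda^2}$, where $n=\min n_B$ [20, Theorem 5.17]. Therefore

$$
\mathbb P_{\rm Haar}\Big(\sum_\alpha\Upsilon_\alpha>N/\ln N\Big)\le e^{-N^{2-4\epsilon}\eta}.
$$

Since $4\epsilon<1/10$, this outweighs the factor $e^T$ on the event (S17). Also $N^{2-4\epsilon}\eta\gg N\ln^2N$. Under the true law, it is thus overwhelming that $\Upsilon_\alpha=o(1)$ for most $\alpha$.

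### F. Completion of the proof

By Eqs. (S14)–(S15) and Markov's inequality, for most $\alpha$ every unit $\phi\in{\cal V}_\alpha$ satisfies

$$
\sum_{i\in S_B}\phi_i^2\lesssim N^{-1/2-\epsilon/2},\qquad|\phi|_\nu^2\lesssim\eta .
$$

Since $\nu\tau\ge\eta N^\epsilon$, fewer than $\nu$ entries have $\phi_i^2>\tau$. When also $\Upsilon_\alpha\le1$,

$$
0\le N\sum_i\phi_i^4-\Phi(\phi)\le N\Big(\sum_{i\in S_B}\phi_i^2\Big)^2+N|\phi|_\nu^2\max_{i\notin S_B}\phi_i^2\lesssim N^{-\epsilon}.
$$

Combining this with Eq. (S18), overwhelmingly and for most $\alpha$,

$$
N\sum_i\phi_i^4=3\langle w_i(\lambda_\alpha)^2\rangle+o(1)\quad\text{for all unit }\phi\in{\cal V}_\alpha .\tag{S19}
$$

Finally, cover $[-N,N]^N$ by a grid of mesh $N^{-6}$. It has $e^{O(N\ln N)}$ points. All the overwhelming events above therefore hold simultaneously at the grid points with $\rho\ge\rho_0/2$ on $I$.

Any admissible $D'$ is within $N^{-6}$ of such a point $D$. Its eigenvalues differ from those of $M=D+W$ by at most $N^{-6}$. The bound on $\langle g(M)\rangle$ in part A shows that the count in $I$ changes by $o(N)$.

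The $\alpha$-th mode $\psi'$ of $D'+W$ satisfies $|(M-\lambda_\alpha)\psi'|\le2N^{-6}$. By part D, for most $\alpha$ it lies within $2N^{-2}$ of ${\cal V}_\alpha$. This distance changes $N\sum_i\psi_i'^4$ by $O(1/N)$. Equation (S19) and the Lipschitz continuity of $\zeta$ now prove the Proposition, and with it Theorem 1. ∎
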